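\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Robust Search, Round by Round]{Robust Sequential Search, Round by Round:\\ Exact Guarantees under Regular Discounting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An individual searches with recall among unbounded i.i.d.~alternatives and has no prior. Schlag and Zapechelnyuk showed that, under geometric discounting, the largest fraction of the optimum that can be secured after all histories is $1/4$. We characterize every sequence of round-by-round guarantees that can be secured, for every summable discount sequence with an increasing convex reciprocal. Each such sequence is secured by a rule that ignores the observed values, even against a prophet. Under geometric discounting one can secure strictly more than $1/4$ in every round, and we find the sharp order and constant of the excess. We also obtain the exact dynamically robust ratio under deadlines and hyperbolic discounting. The characterization fails without convexity. For arbitrary discount sequences we determine when a positive ratio is attainable.

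\bigskip
\noindent\emph{JEL Classification:} D83, D81, C44
\end{abstract}

\maketitle

\section{Introduction}

Imagine that you are selling a painting. Offers come in one at a time, earlier offers remain open, and you have no idea what the painting may fetch. You would like a way of deciding when to sell that can be defended on any day, against a critic with any beliefs. How good can the defence be on the first day, and how good on the hundredth? Does it help to study the offers you have received? What changes if you must sell by the end of the year?

\citet{SZ} proposed a framework for such questions. They compare the payoff of a rule with the Bayesian optimum, under each prior and after each history, and call a rule {\it dynamically robust} if it maximizes the smallest of these ratios. Their theorem for general environments (Theorem 2 in the arXiv version) assumes a constant discount factor $\delta$ and an infinite horizon. It states that stopping with probability $(1-\delta)/(2-\delta)$ in each round secures $1/4$ of the optimum, and that no larger constant is possible if alternatives are unbounded. That theorem concerns the infimum over all rounds. It does not say what can be secured in any given round, and it rests on the stationarity of the problem.

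The main result of this paper removes both limitations. Call the lowest payoff ratio in round $t$ the rule's {\it guarantee} in that round. Let payoffs in round $t$ be weighted by $D_t$, and call this sequence {\it regular} if it is summable and $1/D_t$ is strictly increasing and convex while finite. Theorem \ref{T:main} describes all attainable sequences of guarantees under regular discounting. Whatever some rule guarantees, in all rounds at once, can be guaranteed by a {\it blind} rule, whose stopping probability depends only on the date. The blind rule does so even when it is compared with a prophet who knows all future alternatives.

We draw two sets of conclusions. The first concerns the original model. The constant rule guarantees exactly $1/4$ in each round, and it can be beaten in all rounds simultaneously. We give a rule whose guarantee in round $t$ is at least
\[
\frac14+\frac{\ell^2}{16(t+4\ell)^2},\qquad\text{where } \ell=\frac{2-\delta}{2(1-\delta)},
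\]
and show that the coefficient $\ell^2/16$ is the best possible. We also find the exact tradeoff between the guarantee at the outset and the guarantee after all histories. For instance, one can keep $1/4$ after every history and have more than $0.303$ at the outset.

The second concerns other time preferences. For each regular discount sequence, a one-dimensional recursion yields the dynamically robust ratio and a rule that attains it. The bound $1/4$ survives whenever the one-period discount factors are nonincreasing. With a constant discount factor and $n$ alternatives, the ratio is $1/4+(1+o(1))\pi^2\ell^2/(4n^2)$. For a hyperbolic family with $D_t$ of order $t^{-\alpha}$, it equals $(\alpha-1)/(\sqrt\alpha+\sqrt{\alpha-1})^2$.

It is natural to conjecture that regularity is superfluous. We disprove this by an example with three alternatives, in which a rule that reacts to the observed values beats every blind rule. For arbitrary discount sequences we do not obtain the exact ratio, but we give a necessary and sufficient condition for it to be positive.

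\subsection*{Other Approaches to Robust Search}
The model, the performance criterion, and the tension between a search that yields nothing and one that hides a rare prize all come from \citet{SZ}. So does the product $w(1-w)$ that explains the constant $1/4$. They reduce the problem to stationary rules and binary environments, and they note that the tightness of their bounds is affected when the number of alternatives is finite. When targets or discount factors vary over time, stationary rules no longer suffice, and our upper bound uses environments with many values. \citet{AC} study regret in a finite menu of boxes with additive inspection costs, where the order of inspection is the central issue.

\subsection*{Other Related Literature}
Our upper bound uses uniform distributions whose endpoint has a Pareto prior. This device comes from the secretary problem, where it shows that numerical values add nothing to ranks \citep{Stewart,Samuels,Ferguson}. \citet{CDFS} reach a similar conclusion for prophet inequalities by a Ramsey argument. These results evaluate a rule once, at the outset. The new step here is that a guarantee in a later round allows the Pareto exponent to be lowered in that round. This lets us handle the guarantees of all rounds together.

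General discounts and random horizons have been studied in selection problems without recall. See \citet{Babaioff} for the secretary problem, and \citet{Alijani}, \citet{GMS}, and \citet{KP} for prophet inequalities with a known distribution. If $D_t$ is read as the survival function of a random horizon, our convexity condition is a discrete form of the regularity of \citet{Myerson}.

\section{Model}

\subsection{Setting}
An individual holds an outside option $x_0>0$ and observes alternatives $x_1,x_2,\dots$ one at a time. They are drawn independently from an {\it environment} $F$, a distribution with finite mean on a Borel set $X\subset\R_+$. Throughout, $0\in X$ and $\sup X=\infty$. After a history $h_t=(x_0,\dots,x_t)$, the best-so-far alternative is $y_t=\max\{x_0,\dots,x_t\}$. A {\it decision rule} $p$ assigns, measurably, a stopping probability $p(h_t)$ to each history.

Stopping in round $t$ pays $D_ty_t$, and never stopping pays zero. The {\it discount sequence} satisfies $D_0\ge D_1\ge\dots\ge0$ and $D_1>0$. Its {\it deadline} is $n=\sup\{t:D_t>0\}$, which may be infinite. Whenever the denominators are positive, write
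\[
\delta_t=\frac{D_{t+1}}{D_t},\qquad m_t=\sum_{s>t}D_s,\qquad \gamma_t=\frac{D_{t+1}}{m_t}.
\]
We assume $m_0<\infty$ everywhere except in Theorem \ref{T:all}. The sequence is {\it regular} if, in addition, $D_1<D_0$ and $1/D_{t+1}-1/D_t$ is nondecreasing in $t<n$. A regular sequence decreases strictly until it reaches zero. If $\delta_0<1$ and $\delta_t$ is nonincreasing, then $1/D_t$ is log-convex, so $D$ is regular. This covers geometric discounting, with or without a deadline.

\subsection{Performance Criterion}
A {\it prior} $\mu$ is a finitely supported distribution over environments. It is {\it consistent} with a history if it gives that history positive probability. Let $U_p(\mu,h_t)$ be the conditional expected payoff from following $p$ from history $h_t$ onwards. The payoffs of a Bayesian and of a prophet are
\[
V(\mu,h_t)=\sup_pU_p(\mu,h_t)\quad\text{and}\quad \Pi(\mu,h_t)=\E\Big[\sup_{s\ge t}D_sy_s\,\Big|\,h_t\Big],
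\]
so $V\le\Pi$. For $t<n$, the {\it guarantee} of $p$ in round $t$ is
\[
g_t(p)=\inf_{h_t}\inf_{\mu}\frac{U_p(\mu,h_t)}{V(\mu,h_t)},
\]
where $\mu$ ranges over the priors consistent with $h_t$. We leave out round $n$, in which stopping is always best. A rule {\it attains} a sequence $(r_t)_{t<n}$ of nonnegative numbers if $g_t(p)\ge r_t$ for all $t<n$. The performance ratio of \citet{SZ} is $R_p=\inf_{t<n}g_t(p)$, and the dynamically robust ratio is $R^*=\sup_pR_p$.

\subsection{First Insights}
A rule is {\it blind} if $p(h_t)=p_t$ depends only on $t$. Let $\tau\ge t$ be the round in which a blind rule stops when it is started in round $t$. Define
\[
W_t=\E[D_\tau],\qquad H_t=\E[(\tau-t)D_\tau],\qquad w_t=\frac{W_t}{D_t},\qquad \rho_t=\frac{H_t}{m_t},
\]
where both integrands are zero if $\tau=\infty$. The number $w_t$ is the payoff ratio when all alternatives are zero. The number $\rho_t$ is the limit of the payoff ratio, after a history of zeros, under a lottery that yields $z$ with probability $\sigma$ and zero otherwise, as first $z\to\infty$ and then $\sigma\to0$. Hence $g_t(p)\le\min\{w_t,\rho_t\}$.

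Conditioning on the decision in round $t$ gives
\begin{equation}\label{e:WH}
W_t=p_tD_t+(1-p_t)W_{t+1},\qquad H_t=(1-p_t)(W_{t+1}+H_{t+1}),
\end{equation}
and therefore
\begin{equation}\label{e:H}
H_t=\sum_{s>t}S_{t,s}W_s,\qquad\text{where } S_{t,s}=\prod_{t\le u<s}(1-p_u).
\end{equation}
In particular, $0\le W_t\le D_t$ and $0\le H_t\le m_t$. Because $D_t$ and $m_t$ tend to zero, \eqref{e:WH} has no other solution within these bounds, and $W_t$ and $H_t$ are continuous in $(p_0,p_1,\dots)$ in the product topology. For $t<n$ we can rewrite \eqref{e:WH} as
\begin{equation}\label{e:wr}
1-w_t=(1-p_t)(1-\delta_tw_{t+1}),\qquad \rho_t=(1-p_t)\big(\gamma_tw_{t+1}+(1-\gamma_t)\rho_{t+1}\big).
\end{equation}
For $t=n-1$ we have $\gamma_t=1$, and the last term is absent.

\subsubsection{Sufficiency of Two Scenarios}
Call a blind rule {\it balanced} if $w_t\ge\rho_t$ for all $t<n$. For such a rule the rare prize is the worst case, even against a prophet.

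\begin{proposition}\label{P:lower}
A balanced blind rule satisfies $U_p(\mu,h_t)\ge\rho_t\,\Pi(\mu,h_t)$ for each $t<n$, each history $h_t$, and each consistent prior $\mu$. In particular, $g_t(p)=\rho_t$.
\end{proposition}

Appendix \ref{s:lower} contains the proof. It applies also to bounded $X$ and to any exchangeable sequence of alternatives.

\subsubsection{Irrelevance of Observed Values}
A rule that sees an alternative far above all earlier ones might conclude that it has found the prize, and stop. But the environment may contain many lesser alternatives, each of which also dwarfs those below it. The next proposition shows that these can hide the prize in all rounds at once.

\begin{proposition}\label{P:upper}
Suppose that some rule attains $(r_s)_{s<n}$. Then for each $t<n$ there is a blind rule with $w_t\ge r_t$ and with $\rho_s\ge r_s$ for all $t\le s<n$.
\end{proposition}

Appendix \ref{s:upper} contains the proof. Neither proposition requires regularity.

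\section{Attainable Guarantees}

There is a gap between the two propositions. The blind rule in Proposition \ref{P:upper} depends on $t$, and it need not be balanced. Regularity closes this gap.

\begin{theorem}\label{T:main}
Let $D$ be regular, and let $(r_t)_{t<n}$ be nonnegative. The following are equivalent:

(a) some decision rule attains $(r_t)_{t<n}$;

(b) some blind rule satisfies $w_t\ge\rho_t\ge r_t$ for all $t<n$;

(c) some blind rule satisfies $U_p(\mu,h_t)\ge r_t\,\Pi(\mu,h_t)$ for all $t<n$, all histories $h_t$, and all consistent priors $\mu$.
\end{theorem}

Condition (b) involves only the recursion \eqref{e:wr}. Histories and priors have disappeared from it. The equivalence of (a) and (c) shows that, in the worst case, competing with a prophet is no harder than competing with a Bayesian.

The idea of the proof is to stop as early as the rare-prize constraints allow. Under regularity, it never pays to randomize between stopping now and stopping much later if one could stop in the next round instead. So a constraint can be slack only after a round in which the rule waits for sure, and waiting preserves balance.

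\subsection{Proof of Theorem \ref{T:main}}\label{s:main}
Proposition \ref{P:lower} shows that (b) implies (c), and $V\le\Pi$ shows that (c) implies (a).

Assume (a). The set of blind rules with $\rho_t\ge r_t$ for all $t<n$ is compact, and it is nonempty by Proposition \ref{P:upper}. Keep the rules in this set that maximize $W_0$, among these the ones that maximize $W_1$, and so on. These nested compact sets have a common element $p$, which maximizes $(W_0,W_1,\dots)$ lexicographically. We claim that, for each $t<n$,
\begin{align}
\rho_t=r_t\ &\implies\ w_t\ge r_t,\label{e:A}\\
\rho_t>r_t\ &\implies\ t\ge1\text{ and }p_{t-1}=0.\label{e:B}
\end{align}

Suppose that $\rho_t=r_t>w_t$. From round $t$ onwards, replace $p$ by the rule of Proposition \ref{P:upper}. This raises $W_t$ and does not lower $H_t$. By \eqref{e:WH}, no earlier $W_s$ or $H_s$ falls. The new rule is feasible and lexicographically better, which is impossible. This proves \eqref{e:A}.

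Now let $\rho_t>r_t$. Then $p_t<1$, so $W_t<D_t$. Multiply $1-p_t$ by $1-\eps$. The new values in round $t$ are
\[
W_t'=\eps D_t+(1-\eps)W_t>W_t,\qquad H_t'=(1-\eps)H_t,
\]
and the constraint of round $t$ still holds for small $\eps>0$. If $t=0$, this contradicts the choice of $p$. Suppose that $t\ge1$ and $p_{t-1}>0$. For small $\eps$ we can lower $p_{t-1}$ so that $W_{t-1}$ is unchanged. By \eqref{e:WH},
\begin{equation}\label{e:frac}
H_{t-1}=(D_{t-1}-W_{t-1})\,\frac{W_t+H_t}{D_{t-1}-W_t}.
\end{equation}
For $t\le u\le n$, regularity gives $1/D_u-1/D_{t-1}\ge(u-t+1)(1/D_t-1/D_{t-1})$, that is,
\[
(u-t+1)D_u\,(D_{t-1}-D_t)\le D_t\,(D_{t-1}-D_u).
\]
This also holds when $D_u=0$. Setting $u=\tau$ and taking expectations, we obtain
\[
\frac{W_t+H_t}{D_{t-1}-W_t}\le\frac{D_t}{D_{t-1}-D_t}.
\]
Consequently,
\[
\frac{W_t'+H_t'}{D_{t-1}-W_t'}=\frac{\eps D_t+(1-\eps)(W_t+H_t)}{\eps(D_{t-1}-D_t)+(1-\eps)(D_{t-1}-W_t)}\ge\frac{W_t+H_t}{D_{t-1}-W_t}.
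\]
By \eqref{e:frac}, $H_{t-1}$ does not fall, and hence no earlier $H_s$ falls. The new rule is feasible, has the same $W_0,\dots,W_{t-1}$, and has a larger $W_t$. This contradiction proves \eqref{e:B}.

Finally, we show by induction that $w_t\ge\rho_t$. If $\rho_t=r_t$, this is \eqref{e:A}. Otherwise, $t\ge1$ and $p_{t-1}=0$, so $W_{t-1}=W_t$ and $H_{t-1}=W_t+H_t$. The induction hypothesis yields
\[
(W_t+H_t)D_t\le H_{t-1}D_{t-1}\le W_{t-1}m_{t-1}=W_t(D_t+m_t).
\]
Thus $H_tD_t\le W_tm_t$, and (b) follows.\qed

\section{Geometric Discounting}\label{s:geo}

In this section $D_t=\delta^t$ for all $t$, with $\delta\in(0,1)$. Recall that $\ell=(2-\delta)/(2-2\delta)>1$. The constant rule of \citet{SZ} has $w_t=1/2$ and $\rho_t=1/4$, so its guarantee is $1/4$ in every round.

\begin{theorem}\label{T:excess}
(a) There is a blind rule that, for every $t\ge0$, guarantees
\[
g_t(p)\ge\frac14+\frac{\ell^2}{16(t+4\ell)^2},
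\]
and it secures the same fraction of the prophet's payoff.

(b) Every decision rule satisfies $\displaystyle\liminf_{t\to\infty}\,t^2\Big(g_t(p)-\frac14\Big)\le\frac{\ell^2}{16}$.
\end{theorem}

Appendix \ref{s:excess} contains the proof. The two parts together imply the result $R^*=1/4$ of \citet{SZ}.

The gain is easiest to see when $\delta$ is close to zero. Then $\rho_t$ is close to $(1-p_t)p_{t+1}$, the probability of drawing once more and then stopping. A constant stopping probability yields at most $1/4$. Probabilities that rise slowly to $1/2$ yield more: if $p_t=\frac12-\frac1{4(t+3)}$, the product is $\frac14+\frac1{16(t+3)(t+4)}$. A larger excess forces the probabilities to rise faster, and part (b) identifies the point at which they run out of room.

The individual may prefer to concentrate the gain in round $0$. Each performance ratio in $(0,1/4]$ can be written as $\omega(1-\omega)$ with $\omega\in[1/2,1)$.

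\begin{theorem}\label{T:frontier}
Let $\omega\in[1/2,1)$, $\lambda=(1-\delta)/\delta$, and $k=\lfloor\omega/\lambda\rfloor$. Then
\[
\max\big\{g_0(p):R_p\ge\omega(1-\omega)\big\}=\frac{\omega\,\delta^k}{1+\omega-k\lambda}>\omega e^{-\omega}.
\]
\end{theorem}

Appendix \ref{s:frontier} contains the proof. An optimal rule never stops before round $k$ and stops with a constant probability after round $k$. The maximum tends to $\omega e^{-\omega}$ as $\delta\to1$. With $\omega=1/2$, the rule is dynamically robust and guarantees more than $1/(2\sqrt e)>0.303$ at the outset. This initial guarantee is $1/3$ if $\delta\le2/3$.

\section{General Discounting}

\subsection{Dynamically Robust Performance}
Fix a target $r\in(0,1]$. If $\rho_t=r$ in every round, then \eqref{e:wr} becomes
\begin{equation}\label{e:Gamma}
1-p_t=\frac{r}{r+\gamma_t(w_{t+1}-r)},\qquad w_t=\Gamma_t(w_{t+1}),
\end{equation}
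where
\[
\Gamma_t(w)=1-\frac{r(1-\delta_tw)}{r+\gamma_t(w-r)},\qquad w\in[r,1].
\]
Each $\Gamma_t$ is increasing and at most $1$. For finite $T\le n$, set $w^T_T=1$ and $w^T_t=\Gamma_t(w^T_{t+1})$ for $t=T-1,\dots,0$. Call $r$ {\it sustainable} if none of these numbers falls below $r$. In that case $w_t^T$ is nonincreasing in $T$. When $n$ is finite, only $T=n$ needs to be checked.

\begin{theorem}\label{T:ratio}
Let $D$ be regular and $r\in(0,1]$. Then $R^*\ge r$ if and only if $r$ is sustainable. In that case, the blind rule given by \eqref{e:Gamma} with $w_t=\inf_Tw^T_t$, and with $p_n=1$ if $n<\infty$, secures the fraction $r$ of the prophet's payoff after every history. For $r=R^*$ it is dynamically robust.
\end{theorem}

\begin{corollary}\label{C:ex}
(a) If $\delta_0<1$ and $\delta_t$ is nonincreasing, then $R^*\ge1/4$.

(b) Fix $\delta\in(0,1)$. If $D_t=\delta^t$ up to a finite deadline $n$, then $R^*>1/4$ and
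\[
R^*=\frac14+(1+o(1))\frac{\pi^2\ell^2}{4n^2}\quad\text{as }n\to\infty.
\]

(c) If $\delta_t=(t+\beta)/(t+\beta+\alpha)$ with $\alpha>1$ and $\beta>0$, then
\[
R^*=\frac{\alpha-1}{(\sqrt\alpha+\sqrt{\alpha-1})^2}.
\]
\end{corollary}

Appendices \ref{s:ratio} and \ref{s:ex} contain the proofs. The sequence in part (c) is of order $t^{-\alpha}$. It arises when the opportunity to trade survives each round with a fixed but unknown probability that has a beta distribution. The ratio does not depend on $\beta$. It equals $3-2\sqrt2$ at $\alpha=2$, tends to $1/4$ as $\alpha\to\infty$, and vanishes as $\alpha\to1$.

\subsection{The Role of Regularity}
Theorem \ref{T:main} does not extend to all discount sequences, even for constant targets.

\begin{proposition}\label{P:counter}
Let $n=3$ and $(D_0,D_1,D_2,D_3)=(42.5,\,12,\,4,\,3)$. Some decision rule has $R_p\ge2/5$, but no blind rule does.
\end{proposition}

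Blind rules still suffice to decide whether any positive ratio is attainable. Let
\[
K=\sup_{t<n}\ \frac1{m_t}\sum_{t\le s<n}(1-\delta_s)m_s
\]
if $D$ is summable, and let $K=\infty$ otherwise. Geometric discounting has $K=1$.

\begin{theorem}\label{T:all}
For every discount sequence, $R^*>0$ if and only if $K<\infty$. More precisely,

(a) if $K<\infty$, then some blind rule has $R_p\ge1/(e(1+K))$;

(b) if some rule has $R_p\ge r>0$, then $K\le 2r^{-2}\ln(2e/r)$.
\end{theorem}

Appendices \ref{s:counter} and \ref{s:all} contain the proofs.

\section{Conclusion}

When alternatives are unbounded and discounting is regular, a searcher who cares about guarantees needs only a calendar and a coin. This holds however she weighs early rounds against late ones, and it reduces robust search to a scalar recursion.

Two questions are left open. Our guarantees remain valid when a bound on the alternatives is known, but our impossibility results do not, and we have not characterized the attainable sequences in that case. For irregular discounting, Proposition \ref{P:counter} shows that an exact solution must make use of the observed values.

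\section*{Appendix A. First Insights}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{P:lower}}\label{s:lower}
Fix $t$, $h_t$, and $\mu$. All expectations are conditional on $h_t$. For $s>t$, let $\Delta_s=\E[y_s-y_{s-1}]\ge0$. The future alternatives are exchangeable, so
\[
\Delta_{s+1}=\E(x_{s+1}-y_s)^+\le\E(x_{s+1}-y_{s-1})^+=\E(x_s-y_{s-1})^+=\Delta_s.
\]
Since $\tau$ is independent of the alternatives, and $D_uy_u\le D_ty_t+\sum_{s>t}D_s(y_s-y_{s-1})$ for all $u\ge t$, we have
\begin{equation}\label{e:UP}
U_p(\mu,h_t)=W_ty_t+\sum_{s>t}S_{t,s}W_s\Delta_s,\qquad \Pi(\mu,h_t)\le D_ty_t+\sum_{s>t}D_s\Delta_s.
\end{equation}
For $s\ge t$, let $G_s=S_{t,s}H_s=\sum_{u>s}S_{t,u}W_u$. For $t<s<n$, balance gives
\[
G_{s-1}=S_{t,s}(W_s+H_s)\ge S_{t,s}\,\rho_s(D_s+m_s)=G_s\,\frac{m_{s-1}}{m_s}.
\]
As $G_t=\rho_tm_t$ and $G_s=0$ for $s\ge n$, it follows that $G_s\le\rho_tm_s$ for all $s\ge t$. Thus, for each $T>t$,
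\[
\sum_{t<s\le T}(S_{t,s}W_s-\rho_tD_s)=\rho_tm_T-G_T\ge0.
\]
Because $\Delta_s$ is nonnegative and nonincreasing, summation by parts gives $\sum_{s>t}(S_{t,s}W_s-\rho_tD_s)\Delta_s\ge0$. Together with $W_t\ge\rho_tD_t$ and \eqref{e:UP}, this proves the claim.\qed

\subsection{Proof of Proposition \ref{P:upper}}\label{s:upper}
Let $p$ attain $(r_s)_{s<n}$, and put $c_s=r_sm_s$.

{\it Step 1. A family of environments.} Fix an integer $N\ge2$. Let $z_j=0$ for $1\le j\le N$. For $j>N$, choose $z_j\in X$ with $z_j\ge j^2\max\{x_0,z_{j-1}\}$. For an integer $\theta\ge N$, the environment $F_\theta$ draws a {\it label} $j$ uniformly from $\{1,\dots,\theta\}$ and yields $z_j$.

We describe a history by its labels $h=(j_1,\dots,j_s)$, and write $i=i(h)=\max\{N,j_1,\dots,j_s\}$. Each $F_\theta$ with $\theta\ge i$ is consistent with $h$. For such $\theta$, follow $p$ from $h$ under $F_\theta$, and let
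\[
u(h,\theta)=\E\big[D_\tau\one\{\tau<\infty,\ i(h_\tau)=\theta\}\big].
\]
Writing $hj$ for $h$ followed by $j$, we have
\begin{equation}\label{e:u}
u(h,\theta)=p(h)D_s\one\{\theta=i\}+\frac{1-p(h)}{\theta}\sum_{j=1}^\theta u(hj,\theta).
\end{equation}
Clearly, $u(h,i)\le D_s$. If $\theta>i$, the label $\theta$ has to be drawn in a later round, so $u(h,\theta)\le m_s/\theta$.

Now let $s<n$ and $\theta>i$. Until the label $\theta$ is drawn, the best-so-far alternative is at most $z_\theta/\theta^2$. A Bayesian can wait for this label. Hence
\[
U_p(F_\theta,h)\le z_\theta\Big(u(h,\theta)+\frac{D_0}{\theta^2}\Big),\qquad V(F_\theta,h)\ge\frac{z_\theta}{\theta}\sum_{k\ge1}D_{s+k}\Big(1-\frac1\theta\Big)^{k-1}.
\]
The guarantee in round $s$ therefore implies
\begin{equation}\label{e:ulow}
\theta\,u(h,\theta)\ge c_{s,N}:=\Big(r_s\sum_{k\ge1}D_{s+k}\big(1-\tfrac1N\big)^{k-1}-\frac{D_0}{N}\Big)^+,
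\end{equation}
and $c_{s,N}\to c_s$ as $N\to\infty$. Also, $F_N$ yields only zeros, so $u(h,N)\ge r_sD_s$ for $h=(1,\dots,1)$.

{\it Step 2. Pareto weights.} For $b>0$, define
\[
J_N(h,b)=\sum_{\theta\ge i}\Big(\frac i\theta\Big)^{1/b}u(h,\theta),\qquad f_s(b)=\limsup_{N\to\infty}\ \sup_hJ_N(h,b),
\]
where the supremum is over histories with $s$ labels. Comparison with an integral gives
\begin{equation}\label{e:int}
b-\frac1N\le\sum_{\theta>i}\Big(\frac i\theta\Big)^{1/b}\frac1\theta\le b.
\end{equation}
The upper bounds on $u$ and \eqref{e:int} show that, for all $s$,
\begin{equation}\label{e:f0}
f_s(b)\le D_s+bm_s.
\end{equation}
We claim that, for $s<n$ and $\xi\ge0$,
\begin{align}
f_s(b)&\ge r_sD_s,\label{e:f1}\\
f_s(b)&\le f_s(b+\xi)-\xi c_s,\label{e:f2}\\
f_s(b)&\le\max\Big\{D_s,\ (1+b)f_{s+1}\Big(\frac b{1+b}\Big)\Big\}.\label{e:f3}
\end{align}
The history $(1,\dots,1)$ gives \eqref{e:f1}. Next, each weight $(i/\theta)^{1/b}$ is nondecreasing in $b$, so \eqref{e:ulow} and \eqref{e:int} yield
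\[
J_N(h,b+\xi)-J_N(h,b)\ge c_{s,N}\,(\xi-1/N)
\]
for every $h$. This gives \eqref{e:f2}. Finally, insert \eqref{e:u} into the definition of $J_N$ and exchange the sums:
\[
J_N(h,b)=p(h)D_s+(1-p(h))\sum_{j\ge1}\frac{i^{1/b}}{\max\{i,j\}^{1+1/b}}\,J_N\Big(hj,\frac b{1+b}\Big).
\]
The coefficients with $j\le i$ add up to $1$. By \eqref{e:int}, the others add up to at most $b$. This gives \eqref{e:f3}.

{\it Step 3. From the inequalities to a blind rule.} Fix $t<T\le n$ with $T$ finite. Let $\mathcal C_T=\{(D_T,m_T)\}$, and for $s<T$ define the polygons
\begin{align*}
\mathcal B_s&=\operatorname{conv}\Big(\{(D_s,0)\}\cup\{(W,W+H):(W,H)\in\mathcal C_{s+1}\}\Big),\\
\mathcal C_s&=\{(W,H)\in\mathcal B_s:H\ge c_s\}.
\end{align*}
We show by backward induction that $\mathcal C_s$ is nonempty and
\begin{equation}\label{e:supp}
f_s(b)\le\max_{\mathcal C_s}\,(W+bH)\quad\text{for all }b>0.
\end{equation}
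For $s=T$ this is \eqref{e:f0}. If it holds for $s+1$, then \eqref{e:f3} gives $f_s(b)\le\max_{\mathcal B_s}(W+bH)$ for all $b>0$. By \eqref{e:f2},
\[
0\le f_s(b)\le\inf_{\xi\ge0}\ \max_{\mathcal B_s}\,\big(W+bH+\xi(H-c_s)\big).
\]
If $\mathcal C_s$ were empty, the right-hand side would be $-\infty$. So $\mathcal C_s$ is nonempty, and by linear programming duality the right-hand side equals $\max_{\mathcal C_s}(W+bH)$. This proves \eqref{e:supp}.

Letting $b\to0$ in \eqref{e:f1} and \eqref{e:supp}, we find a point of $\mathcal C_t$ with $W\ge r_tD_t$. Each point of $\mathcal C_s$ has the form $p_s(D_s,0)+(1-p_s)(W,W+H)$ with $p_s\in[0,1]$ and $(W,H)\in\mathcal C_{s+1}$. This is the recursion \eqref{e:WH}. Unfolding our point gives probabilities $p_t,\dots,p_{T-1}$, and we set $p_s=1$ in all other rounds. This blind rule has $(W_T,H_T)=(D_T,0)$ in place of $(D_T,m_T)$. It therefore satisfies
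\[
W_t\ge r_tD_t\quad\text{and}\quad H_s\ge c_s-m_T\ \text{ for }t\le s<T.
\]
If $n$ is finite, take $T=n$, so that $m_T=0$. Otherwise, let $T\to\infty$ along a subsequence on which these rules converge, and use the continuity of $W_t$ and $H_s$.\qed

\section*{Appendix B. Geometric Discounting}
\renewcommand{\thesection}{B}
\setcounter{subsection}{0}

Here $\gamma_t=1-\delta$ and $\sum_{s>t}S_{t,s}D_s=\E\sum_{t<s\le\tau}\delta^s=(1-w_t)m_t$. So, by \eqref{e:H}, every blind rule satisfies
\begin{equation}\label{e:prod}
\rho_t\le(1-w_t)\sup_{s>t}w_s.
\end{equation}

\subsection{Proof of Theorem \ref{T:excess}}\label{s:excess}
When $w_t<1$, define $v_t=\rho_t/(1-w_t)$ and $a_t=1-2v_t$. If $p_{t-1},p_t<1$, dividing the two equations in \eqref{e:wr} gives
\begin{equation}\label{e:v}
v_{t-1}(1-\delta w_t)=(1-\delta)w_t+\delta(1-w_t)v_t.
\end{equation}
Let $d_t=1-(\ell-1)(a_{t-1}-a_t)$. Since $\ell-1=\delta/(2-2\delta)$, equation \eqref{e:v} is equivalent to
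\begin{equation}\label{e:wa}
2(1-w_t)d_t=1+a_{t-1}.
\end{equation}
Multiplying by $1-a_t$ and subtracting $d_t$, we obtain
\begin{equation}\label{e:ra}
(4\rho_t-1)d_t=\ell(a_{t-1}-a_t)-a_{t-1}a_t.
\end{equation}

{\it Part (a).} We run this calculation in reverse. For $t\ge-1$, let
\[
a_t=\frac{\ell}{2(t+1+3\ell)}\quad\text{and}\quad v_t=\frac{1-a_t}2.
\]
For $t\ge0$, define $w_t$ by \eqref{e:wa}, and let $\rho_t=(1-w_t)v_t$. Write $s=t+3\ell$. Then $a_{t-1}\le1/6$, and
\[
d_t=1-\frac{\ell(\ell-1)}{2s(s+1)}\in\Big[\frac{17}{18},1\Big],\qquad w_t\in\Big[\frac{13}{34},\frac12\Big],\qquad \rho_t-\frac14=\frac{\ell^2}{16s(s+1)d_t}\le\frac1{136},
\]
where the formula for $\rho_t$ follows from \eqref{e:ra}. Hence $w_t-\rho_t\ge1/8$. Define
\[
1-p_t=\frac{\rho_t}{(1-\delta)w_{t+1}+\delta\rho_{t+1}}.
\]
This number is at most $1$, because $1-\delta>1/(2\ell)$ and
\[
\rho_t-\rho_{t+1}=\Big(\rho_t-\frac14\Big)\frac{2}{(s+2)d_{t+1}}<\frac1{136\ell}<(1-\delta)(w_{t+1}-\rho_{t+1}).
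\]
By \eqref{e:v}, both equations in \eqref{e:wr} hold. So $w_t$ and $\rho_t$ are the values of this blind rule, and it is balanced. As $s(s+1)d_t\le(t+4\ell)^2$, Proposition \ref{P:lower} gives the claim.

{\it Part (b).} The argument is a discrete version of the oscillation criterion of \citet{Kneser}. Suppose that the claim fails for some rule. By Theorem \ref{T:main}, there is a blind rule with $\liminf t^2(4\rho_t-1)>\ell^2/4$. We consider only large $t$, for which $\rho_t>1/4$, and thus $p_t<1$ and $w_t<1$.

By \eqref{e:prod}, $0<v_t\le1$. By \eqref{e:v} it follows that $v_{t-1}<1$, so $|a_{t-1}|<1$, and $d_t>0$ by \eqref{e:wa}. Then \eqref{e:ra} gives
\[
(\ell+a_{t-1})(a_{t-1}-a_t)>a_{t-1}^2.
\]
So $a_t$ is strictly decreasing, and its limit is zero. Therefore $a_t>0$ and $d_t\to1$. For some $c>1/4$ and all large $t$, \eqref{e:ra} now yields
\[
\ell(a_{t-1}-a_t)-a_{t-1}a_t\ge\frac{c\,\ell^2}{t(t-1)}.
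\]
In terms of $A_t=ta_t/\ell\in(0,t)$, this says that
\[
(t-A_t)(A_{t-1}-A_t)\ge A_t^2-A_t+c\ge c-\tfrac14.
\]
Thus $A_{t-1}-A_t\ge(c-\frac14)/t$. The harmonic series diverges, which contradicts $A_t>0$.\qed

\subsection{Proof of Theorem \ref{T:frontier}}\label{s:frontier}
Let $\phi_j=\omega-j\lambda$, so $0\le\phi_k<\lambda$, and note that $1+\lambda=1/\delta$.

{\it Upper bound.} By Theorem \ref{T:main}, it suffices to bound $\rho_0$ for a balanced blind rule with $\rho_t\ge\omega(1-\omega)$ for all $t$. Let $\bar w=\sup_tw_t$. By \eqref{e:prod}, $\omega(1-\omega)\le(1-\bar w)\bar w$, so $\bar w\le\omega$. We claim that
\[
\rho_t+\phi_jw_t\le\omega\delta^j\quad\text{for all }t\ge0\text{ and }j=0,\dots,k.
\]
For $j=0$ this follows from \eqref{e:prod}. For $j\ge1$, \eqref{e:wr} gives
\[
\rho_t+\phi_jw_t=p_t\phi_j+(1-p_t)\,\delta\,(\rho_{t+1}+\phi_{j-1}w_{t+1}).
\]
Since $\phi_j\le\omega(1-j(1-\delta))\le\omega\delta^j$, the claim follows by induction on $j$. With $t=0$, $j=k$, and $w_0\ge\rho_0$, it yields $\rho_0\le\omega\delta^k/(1+\phi_k)$.

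{\it Attainment.} For $t>k$, let $1-p_t=(1-\omega)/(1-\delta\omega)$. Then $w_t=\omega$ and $\rho_t=\omega(1-\omega)$. Choose $p_k$ so that $w_k=\omega/(1+\phi_k)$, which is possible because this number lies in $[\delta\omega,\omega]$. By \eqref{e:wr},
\[
\rho_k=\omega(1-w_k)\ge\omega(1-\omega)\quad\text{and}\quad\rho_k/w_k=1-k\lambda.
\]
For $t<k$, let $p_t=0$. Then $w_t=\delta w_{t+1}$ and $\rho_t=(1-\delta)w_{t+1}+\delta\rho_{t+1}$, so $\rho_t/w_t=1-t\lambda$ and $\rho_t\ge\rho_{t+1}$. The rule is balanced, and $\rho_0=w_0=\omega\delta^k/(1+\phi_k)$. Proposition \ref{P:lower} applies.

Finally, $\delta^{-k}(1+\phi_k)=(1+\lambda)^k(1+\phi_k)<e^{k\lambda+\phi_k}=e^\omega$.\qed

\section*{Appendix C. General Discounting}
\renewcommand{\thesection}{C}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{T:ratio}}\label{s:ratio}
Let $r$ be sustainable. The numbers $w_t=\inf_Tw_t^T$ lie in $[r,1]$ and satisfy $w_t=\Gamma_t(w_{t+1})$. So \eqref{e:Gamma} defines probabilities, and \eqref{e:wr} holds with $\rho_t=r$. The rule is balanced, and Proposition \ref{P:lower} applies.

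Conversely, suppose that some rule has $R_p\ge r$. Take the balanced blind rule constructed in Section \ref{s:main} for the constant target $r$. If there were a first round $t$ with $\rho_t>r$, then \eqref{e:B} and \eqref{e:wr} would give
\[
\rho_{t-1}=\gamma_{t-1}w_t+(1-\gamma_{t-1})\rho_t\ge\rho_t>r,
\]
a contradiction. So $\rho_t=r$ and $w_t\ge r$ for all $t<n$. If $n$ is finite, also $w_n\ge\rho_{n-1}=r$. Hence $w_t=\Gamma_t(w_{t+1})$, and monotonicity gives $w^T_t\ge w_t\ge r$. Thus $r$ is sustainable. This covers all $r<R^*$. The case $r=R^*$ follows because each $w^T_t$ is continuous in $r$.\qed

\subsection{Proof of Corollary \ref{C:ex}}\label{s:ex}
Let $\kappa_t=(1-\delta_t)/\gamma_t$. Direct calculation gives
\begin{equation}\label{e:step}
w-\Gamma_t(w)=\frac{\gamma_t\,\big[\,r(1-w+\kappa_tw)-w(1-w)\,\big]}{r+\gamma_t(w-r)}.
\end{equation}
For $\kappa>0$, the maximum of $w(1-w)/(1-w+\kappa w)$ on $[0,1]$ is $(1+\sqrt\kappa)^{-2}$, and it is attained at $w=(1+\sqrt\kappa)^{-1}$. If all $\kappa_t\le\kappa$ and $r=(1+\sqrt\kappa)^{-2}$, then \eqref{e:step} shows that each $\Gamma_t$ maps $[\sqrt r,1]$ into itself. Thus, for regular $D$,
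\begin{equation}\label{e:kappa}
\sup_{t<n}\kappa_t\le\kappa\ \implies\ R^*\ge(1+\sqrt\kappa)^{-2}.
\end{equation}

{\it Part (a).} Here $m_t\le D_{t+1}/(1-\delta_t)$, so $\kappa_t\le1$, and \eqref{e:kappa} applies.

{\it Part (b).} Here $\kappa_t=1-\delta^{n-t}$, so $R^*>1/4$ by \eqref{e:kappa}. Let $r=1/4+\eta^2$ with $\eta\downarrow0$. Write $\Gamma^\kappa$ for the map with $\delta_t=\delta$ and $\gamma_t=(1-\delta)/\kappa$. It is nonincreasing in $\kappa$. Starting from $1$, apply the maps $\Gamma^{1-\delta^j}$ for $j=1,2,\dots$, and let $n(r)$ be the number of steps for which the result stays at least $r$. By Theorem \ref{T:ratio}, $R^*\ge r$ if and only if $n\le n(r)$.

Let $\nu(\kappa)$ be the corresponding number of steps for the single map $\Gamma^\kappa$. Since $\delta^j\le\eta^3$ after $O(\ln(1/\eta))$ steps, monotonicity gives
\[
\nu(1)\le n(r)\le\nu(1-\eta^3)+O(\ln(1/\eta)).
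\]
Let $\kappa\in\{1,1-\eta^3\}$. The bracket in \eqref{e:step} equals $(w-u)^2+\zeta^2$, where $u=1/2+O(\eta^3)$ and $\zeta=(1+o(1))\eta$. So $\Gamma^\kappa$ is a real M\"obius map with the nonreal fixed points $u\pm\zeta\sqrt{-1}$. In the coordinate $w=u+\zeta\cot\vartheta$, it adds a constant to $\vartheta$ modulo $\pi$. Evaluating \eqref{e:step} at $w=u$ shows that this constant is $(1+o(1))2\eta/\ell$.

The map lowers each $w\in[r,1]$, so $\vartheta\in(0,\pi)$ does not wrap around as long as $w\ge r$. The interval $[r,1]$ corresponds to an interval of $\vartheta$ of length $\pi-o(1)$. Hence $\nu(\kappa)$, and with it $n(r)$, equals $(1+o(1))\pi\ell/(2\eta)$. Solving for $\eta$ proves the claim.

{\it Part (c).} We have $(t-1+\beta)D_{t-1}-(t+\beta)D_t=(\alpha-1)D_t$, and $D_t$ is of order $t^{-\alpha}$. Hence
\[
m_t=\frac{(t+\beta)D_t}{\alpha-1},\qquad\gamma_t=\frac{\alpha-1}{t+\beta+\alpha},\qquad\kappa_t=\kappa:=\frac{\alpha}{\alpha-1}.
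\]
The sequence is regular, because $1/D_{t+1}-1/D_t=\kappa/m_t$ is increasing. The lower bound is \eqref{e:kappa}. If $r>(1+\sqrt\kappa)^{-2}$, the bracket in \eqref{e:step} is at least some $c>0$ on $[0,1]$, and the denominator is at most $1$. If such an $r$ were sustainable, we would have $w_{t+1}-w_t\ge c\gamma_t$ for all $t$. This is impossible, since $\sum_t\gamma_t=\infty$ and $w_t\le1$.\qed

\subsection{Proof of Proposition \ref{P:counter}}\label{s:counter}
Suppose that a blind rule has $R_p\ge2/5$. Let $\pi_s$ be its probability of stopping in round $s$ when started in round $1$. After the history $(x_0,0)$, consider lotteries that yield $z$ with probability $\sigma$ and zero otherwise. Letting $z\to\infty$, and then $\sigma\to1$ or $\sigma\to0$, we obtain
\[
4\pi_2+3\pi_3\ge1.6\quad\text{and}\quad4\pi_2+6\pi_3\ge2.8.
\]
Hence $W_1\le12-8\pi_2-9\pi_3\le7.6$ and $W_1+H_1\le12-4\pi_2-3\pi_3\le10.4$. As $m_0=19$, the condition $\rho_0\ge2/5$ requires $1-p_0\ge19/26$. But then
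\[
W_0\le\frac{7\cdot42.5+19\cdot7.6}{26}=\frac{441.9}{26}<17=\frac25D_0,
\]
a contradiction.

Now consider the rule that stops with probabilities $3/11$, $1/2$, and $1$ in rounds $0$, $1$, and $3$. In round $2$ it stops with probability $1/5$ if $x_2>y_1$, and continues otherwise. Fix $h_t$, and let $T_z$ be the first round $s\ge t$ with $y_s>z$. Then
\[
U_p=\int_0^\infty\E\big[D_\tau\one\{\tau\ge T_z\}\big]\,dz\quad\text{and}\quad V\le\int_0^\infty\E[D_{T_z}]\,dz.
\]
Both integrands are linear in the posterior, so it suffices to compare them for each $z$ and each environment.

If $z<y_t$, we need $\E[D_\tau]\ge\frac25D_t$. If $z\ge y_t$, then $\Pr(T_z=s)$ is nonincreasing in $s>t$. So it suffices that the partial sums of $k_s=\E[D_\tau\one\{\tau\ge s\}\mid T_z=s]$, starting from $s=t+1$, are at least $2/5$ of those of $D_s$. The following lower bounds meet all these requirements.
\[
\renewcommand{\arraystretch}{1.3}
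\begin{array}{c|cccc}
t&\E[D_\tau]&k_1&k_2&k_3\\\hline
2&3&&&2.4\\
1&7.5&&1.6&1.2\\
0&187.5/11&\frac8{11}\cdot7.5&\frac8{11}\cdot1.6&\frac8{11}\cdot1.35
\end{array}
\]
The entries for $k_2$ use that $T_z=2$ implies $x_2>y_1$. For the last entry, note that $x_1$ and $x_2$ are i.i.d.~conditional on $T_z=3$. So $x_2>y_1$ has conditional probability at most $1/2$, and $k_3\ge\frac8{11}\cdot\frac12\cdot\frac9{10}\cdot3$.\qed

\subsection{Proof of Theorem \ref{T:all}}\label{s:all}
{\it Part (a).} If $K=0$, then $D$ is constant up to a finite deadline, and waiting until then is optimal. Otherwise, let $1-p_t=(1+(1-\delta_t)/K)^{-1}$ for $t\le n$. By \eqref{e:WH}, $w_t=1/(1+K)$ in each of these rounds. By \eqref{e:H},
\[
(1+K)\rho_t=\sum_{s>t}\frac{D_s}{m_t}S_{t,s}\le1,
\]
so the rule is balanced. Moreover, $S_{t,s}\ge\exp\big(-K^{-1}\sum_{t\le u<s}(1-\delta_u)\big)$. Jensen's inequality gives
\[
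(1+K)\rho_t\ge\exp\Big(-\frac1{Km_t}\sum_{t\le u<n}(1-\delta_u)m_u\Big)\ge\frac1e,
\]
and Proposition \ref{P:lower} applies.

{\it Part (b).} We may assume that the rule stops in round $n$ if $n$ is finite. Let $p_t$ be its stopping probability after $t$ zeros, and define $w_t$ and $S_{t,s}$ from these numbers. The environment that yields only zeros shows that $w_t\ge r$ for all $t\le n$. The lottery that yields $z$ with probability $\sigma\in(0,1)$ shows, as $z\to\infty$, that
\begin{equation}\label{e:sig}
\sum_{s>t}(1-\sigma)^sS_{t,s}D_s\ge r\sum_{s>t}(1-\sigma)^sD_s.
\end{equation}
If $D$ were not summable, letting $\sigma\to0$ would give $\lim_sS_{0,s}\ge r$. Then $\sum_tp_t<\infty$ and $w_t\le\sum_{s\ge t}p_s\to0$, a contradiction. So $D$ is summable, and \eqref{e:sig} gives $\sum_{s>t}S_{t,s}D_s\ge rm_t$.

Fix $t<n$, and let $T$ be the first round with $m_T\le(1-r/2)m_t$. Then
\[
rm_t\le(m_t-m_{T-1})+S_{t,T}\,m_{T-1}\le(r/2+S_{t,T})\,m_t.
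\]
So $S_{t,T}\ge r/2$, and thus $\sum_{t\le s<T}p_s\le\ln(2/r)$. Also, $w_s\le p_s+\delta_sw_{s+1}$ implies $r(1-\delta_s)\le p_s+w_{s+1}-w_s$. Summing over $s$, we obtain
\[
\sum_{t\le s<T}(1-\delta_s)m_s\le\frac{\ln(2e/r)}{r}\,m_t.
\]
If $T<n$, repeat the argument from $T$, and so on. From one block to the next, the initial value of $m$ is multiplied by at most $1-r/2$. Adding up the blocks gives $K\le2r^{-2}\ln(2e/r)$.\qed

\end{document}
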